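# Estimation of extreme risk regions without regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extreme risk region of a $d$-variate density $f$ is a set $\{f\le\beta\}$ whose probability $p$ is of order $1/n$ or smaller, $n$ being the sample size. Known estimators extrapolate by means of a limit relation, which ties them to a particular type of tail. We construct a single estimator, free of tuning parameters, that uses no limit relation. Apart from a weak moment condition and a weak continuity condition, we require only that the tail of $f$ be tame, that is, definable in an o-minimal structure. The margins may be heavy or light tailed, the tail indices may differ, and the components may be asymptotically dependent or independent. The estimator recovers the risk region, and simultaneously the probability of every Borel set of probability at least $p$, with vanishing relative error, provided $p\ge n^{-1}\exp(-(\log n)^a)$ for some $a<1$. We prove that no estimator has a larger range and that the continuity condition cannot be dropped.

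## 1. Introduction

Take three bivariate densities: a normal density, a Student density, and a product of two univariate Student densities. Far from the origin their contours behave quite differently. As the probability outside the contour is halved again and again, the normal contours crowd together, the Student contours grow by a nearly constant factor, and those of the product develop long arms along the axes. If only a sample is available, the three cases seem to call for three methods of extrapolation, and for prior knowledge of which one applies. We show that such knowledge is not needed.

Let $X$ be a random vector in $\mathbb R^d$ with density $f$ and law $P$, and suppose that $n$ independent copies are observed. The extreme risk region is
$$Q_n=\{x: f(x)\le\beta_n\},\qquad \beta_n=\sup\{\beta: P(f\le\beta)\le p\}, \tag{1}$$
where $p=p_n$ is so small that $Q_n$ contains few observations or none. The empty set already estimates $Q_n$ with an error of about $p$, so the natural requirement on an estimator is
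$$P(\widehat Q_n\triangle Q_n)/p\to0 . \tag{2}$$

Cai, Einmahl and de Haan (2011) obtain (2), in probability, for multivariate regularly varying densities with a positive and continuous limit. Of the three densities above, this covers only the second. They point out in their Remark 2 that unequal tail indices would need a new theory. They also simulate independent Student components, to which their theorem does not apply.

Some assumption on the tail is unavoidable [Beirlant and Devroye (1999), Mossel and Ohannessian (2019)]. We replace the limit relation by a condition that prescribes neither the shape nor the decay of the tail, but rules out endless oscillation.

An *o-minimal structure* is a collection of subsets of the spaces $\mathbb R^k$ with the following properties. It contains the sets defined by polynomial inequalities. It is closed under finite unions, complements, Cartesian products and coordinate projections. Its only subsets of $\mathbb R$ are the finite unions of points and intervals. See van den Dries (1998). A set is *tame* if it belongs to such a structure, and a function is tame if its graph is.

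Every o-minimal structure is contained in one that contains $\exp$ and the antiderivatives of its own continuous univariate functions [Speissegger (1999)]. We therefore always assume that $\exp$ is present. Together with van den Dries, Macintyre and Marker (1994), this gives a single structure containing $\exp$, $\log$, the real powers, all real analytic functions restricted to compact boxes, and the normal, Student, gamma and beta distribution functions. It also contains everything built from these by arithmetic, composition, inversion and differentiation.

Let $\|\cdot\|$ be the maximum norm and write $L(x)=\log(e+\|x\|)+|\log f(x)|$. Our conditions are as follows.

**(a)** The density $f$ is continuous and positive. There is a tame, continuous, positive function $f_0$ such that, for every $M$,
$$f(x)/f_0(x)=1+O(L(x)^{-M})\qquad\text{as }\|x\|\to\infty .$$

**(b)** $\mathbb E\|X\|^\eta<\infty$ for some $\eta>0$.

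**(c)** For some $K>0$, we have $f(x')/f(x)\to1$ as $\|x\|\to\infty$, uniformly over all $x'$ with
$$|x_i'-x_i|\le(1+|x_i|)\,L(x)^{-K},\qquad i=1,\dots,d.$$

Condition (c) excludes cliffs and extremely thin ridges in the tail. The statistician does not know $f_0$, the structure to which it belongs, $\eta$ or $K$.

Our aim is to find exactly the sequences $p_n$ for which (2) can be achieved under (a)–(c). We in fact estimate the whole law $P$, with small relative error on all sets of probability at least $p$ at once. This also solves, in the same generality, the problem of estimating the probability of a failure set.

Earlier results rest on a model for the tail. Einmahl, de Haan and Krajina (2013) treat risk regions with unequal tail indices, for two heavy tailed, asymptotically dependent components. Beranger, Padoan and Sisson (2021) give a Bayesian version. He and Einmahl (2017) estimate extreme depth regions under regular variation. Bivariate failure probabilities are estimated with small relative error by de Haan and Sinha (1999) and Drees and de Haan (2015) under asymptotic dependence. Draisma et al. (2004) allow asymptotic independence as well, for sets in which both components are large.

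Two approaches handle general dependence in any dimension. De Valk (2016) assumes a large deviation principle. He reaches smaller probabilities than we do, but his consistency concerns their logarithms. Wadsworth and Campbell (2024) fit parametric models for the limit shape of the sample cloud. We know of no earlier estimator that satisfies (2) across types of tail and of tail dependence.

Section 2 presents the estimator and the theorems. Examples are collected in Section 3, and consequences for risk assessment in Section 4. All three theorems are proved in Section 5.

## 2. Main result

Apply $\operatorname{arsinh}$ to each coordinate of $X$ and call the result $Y$. Its density is $e^{-g}$, where
$$g(y)=-\log f(\sinh y)-J(y),\qquad J(y)=\sum_{i=1}^d\log\cosh y_i . \tag{3}$$
Define $g_0$ in the same way from $f_0$, and write $[u]_t=\min(\max(u,t/2),t)$.

The data are plentiful where $g$ is somewhat below $\log n$ and absent where it is well above $\log n$. We regard the level $t$ as time. The function $[g]_t$ is then observed until about time $\log n$, and we have to forecast it.

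Write $I=[0,1]$. Given $\theta\in(0,1)$ and $M\ge1$, Proposition 1 in Section 5 constructs an integer $r$, a number $A$ and maps $\Pi_T$. Each $\Pi_T$ turns $r$ functions $I^d\to I$ into one such function. With $t_i=T-iT^\theta$, these maps satisfy, for *every* tame $F:I^d\times[2,\infty)\to I$ and all large $T$,
$$\max_{1\le i\le r}\|\varphi_i-F(\cdot,t_i)\|_1\le T^{-A}\ \Longrightarrow\ \|\Pi_T(\varphi_1,\dots,\varphi_r)-F(\cdot,T)\|_1\le T^{-M}. \tag{4}$$

This is the core of the paper. Polynomial extrapolation of $F(x,\cdot)$ for each $x$ does not give (4), since $F$ may have kinks, jumps and ridges that move with $t$. Instead, $\Pi_T$ describes $F(\cdot,t)$ by probes that follow these features, extrapolates the probes, and rebuilds the function from them.

We start from a histogram. Put
$$b_n=\exp(-(\log n)^{1/3}),\qquad s_n=\log n-\tfrac12(\log n)^{1/2},\qquad \Gamma_n=\{y:\|y\|\le(\log n)^2\}.$$
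Partition $\mathbb R^d$ into cubic cells of side $b_n$, and let $N(y)$ be the number of transformed observations in the cell of $y$. Set $g_n(y)=-\log\bigl(N(y)/(nb_n^d)\bigr)$ on $\Gamma_n$, and $g_n=\infty$ elsewhere.

Next we make a forecast for each $j=2,\dots,n$. Take
$$\theta=1-1/j,\qquad M=(j+2)d+2,\qquad T=T_j=\log n+\tfrac12(\log n)^{\theta}.$$
Put $\varphi_i(x)=2[g_n(t_i^2(2x-\mathbf 1))]_{t_i}/t_i-1$, where $\mathbf 1=(1,\dots,1)$. Then undo the scaling: let
$$g_j^*\bigl(T^2(2x-\mathbf 1)\bigr)=\tfrac12T\bigl(1+\Pi_T(\varphi_1,\dots,\varphi_r)(x)\bigr),\qquad x\in I^d,$$
and $g_j^*=T$ outside $[-T^2,T^2]^d$. Let $\widetilde g_j(y)$ be the average of $g_j^*$ over $y+[0,T^{-j}]^d$.

The forecasts are combined by intersecting confidence intervals, as in Lepski (1990) and Goldenshluger and Nemirovski (1997). For a function $h$, write
$$D_j(h,t)=\sup\{|[h(y)]_t-[h(y')]_t|:\|y-y'\|\le t^{-j}\}.$$
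Define the closed intervals
$$\mathcal I_j(y)=\{u\in[-\infty,\infty]:\ |[u]_{T_j}-\widetilde g_j(y)|\le D_j(g_n,s_n)+1/j\}.$$
If $D_j(g_n,s_n)>1$, or if the $j$th forecast is undefined because $t_r<2$, take $\mathcal I_j(y)=[-\infty,\infty]$ instead.

Let $\widehat g(y)=g_n(y)$ if $g_n(y)\le s_n-1$ or $y\notin\Gamma_n$. Otherwise let $\widehat g(y)$ be the largest point of $\mathcal I_2(y)\cap\dots\cap\mathcal I_j(y)$, where $j\le n$ is the largest index for which this intersection is nonempty. Finally, define
$$\widehat f_n(\sinh y)=e^{-\widehat g(y)-J(y)},\qquad \widehat P_n(B)=\int_B\widehat f_n(x)\,dx,$$
$$\widehat Q_n=\{\widehat f_n\le\widehat\beta_n\},\qquad \widehat\beta_n=\sup\{\beta:\widehat P_n(\widehat f_n\le\beta)\le p\}.$$

The condition on $p$ is the following.

**(d)** For some $a<1$, we have $p_n\ge n^{-1}\exp(-(\log n)^a)$ for all large $n$.

**Theorem 1.** *Let $p=p_n\to0$ and assume (a)–(d). Then, almost surely,*
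$$\sup_B\frac{|\widehat P_n(B)-P(B)|}{\max(P(B),p)}\to0, \tag{5}$$
*where the supremum is over all Borel sets in $\mathbb R^d$, and*
$$\frac{P(\widehat Q_n\triangle Q_n)}{p}\to0,\qquad \frac{P(\widehat Q_n)}p\to1 .$$

In the next two theorems, an estimator is any set whose indicator is jointly measurable in the point and the sample. The first shows that (d) is the exact range.

**Theorem 2.** *Let $d\ge1$ and let $p_n\to0$ violate (d). For every sequence of estimators of $Q_n$ there is a tame, spherically symmetric density satisfying (a)–(c) for which (2) fails, even in probability.*

The second shows that tameness does not suffice without a condition like (c).

**Theorem 3.** *Let $X=(V,\vartheta V+Z)$, where $V$ is standard Cauchy, $Z$ is standard normal, and the two are independent. The density satisfies (a) and (b). For $p_n=1/n$ and every sequence of estimators there is a $\vartheta\in[0,1]$ for which (2) fails, even in probability.*

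**Remark 1.** The estimator $\widehat P_n$ depends on the sample only. No threshold has to be chosen, and no decision has to be made between heavy and light tails or between asymptotic dependence and independence. The convergence cannot be uniform in $f$, because a tame density can be altered far beyond the data and remain tame. The construction is meant to establish what can be estimated. We make no claim about its behavior in samples of moderate size.

**Remark 2.** The regular variation condition of Cai, Einmahl and de Haan (2011) implies (b) and (c). Theorem 1 therefore applies to every density in their model that satisfies (a). It needs neither their condition that the radial tail be asymptotically an exact power nor a rate for an estimator of the tail index. Their theorem, in turn, admits densities that violate (a), and with those additional conditions it can reach smaller $p$.

**Remark 3.** Statement (5) is invariant under Borel isomorphisms. It therefore carries over to any known one-to-one transform of a vector satisfying (a)–(c), such as a transform with positive components.

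## 3. Examples

Condition (c) holds, with $K+1$ in place of $K$, if $f$ is continuously differentiable and
$$(1+|x_i|)\,|\partial_i\log f(x)|\le CL(x)^K,\qquad i=1,\dots,d. \tag{6}$$
To see this, move along the segment from $x$ to $x'$. As long as $\log f$ has changed by at most $1$, both $L$ and the numbers $1+|x_i|$ stay within a bounded factor of their initial values. The change in $\log f$ is therefore $O(1/L(x))$.

Condition (6) is preserved by products of bounded densities. It is also preserved by finite mixtures $f=\sum\pi_lf_l$, because $(f_l/f)(1+|\log(f_l/f)|)^K$ is bounded.

The following distributions satisfy (a)–(c).

- *Nonsingular normal and Student distributions.* Here (6) holds with $K=1$.

- *Independent components*, each normal or Student, with arbitrary degrees of freedom. Heavy and light tails may thus occur in the same vector.

- *A nonsingular Gaussian copula with Student margins $F_i$* having arbitrary degrees of freedom. For $z_i=\Phi^{-1}(F_i(x_i))$ we have $z_i^2\le C\log(e+|x_i|)$, and $(1+|x_i|)\,dz_i/dx_i$ is bounded. This gives (6). The components are asymptotically independent.

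- *A nonsingular Student copula with the same margins.* The corresponding transforms satisfy $(1+|x_i|)\,dz_i/dx_i\le C(1+|z_i|)$, so the left side of (6) is bounded. The components are asymptotically dependent, with unequal tail indices.

- *Finite mixtures of all of the above.*

- *Any continuous positive density with $f(x)=q(x)(1+O(\|x\|^{-\delta}))$*, where $\delta>0$ and $q$ is positive and homogeneous of order $-d-\alpha$, $\alpha>0$. On the unit sphere $q$ may be any real analytic function, or any continuous tame function. The remainder need not be tame, and an additional factor $(\log\|x\|)^c$ is allowed.

## 4. Application

Since (5) is uniform over all Borel sets, a failure set may have any shape and may be chosen after the data have been seen. For instance, the loss probabilities of all portfolios are estimated simultaneously, down to level $p$, with vanishing relative error.

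A stress test asks for the law of $X$ given an extreme event $B$. Applying (5) to $B$ and to its subsets gives, almost surely,
$$\sup_{B:\,P(B)\ge p}\ \sup_{B'}\ |\widehat P_n(B'\mid B)-P(B'\mid B)|\to0 .$$
This conditional law is thus estimated in total variation, even when $B$ contains no observation.

Extreme points can be ranked by their half-space depth $d_P(x)$, the infimum of $P(B)$ over closed half-spaces $B$ containing $x$. By (5), $d_{\widehat P_n}(x)/d_P(x)\to1$ almost surely, uniformly over all $x$ with $d_P(x)\ge p$.

## 5. Proofs

We write $|E|$ for Lebesgue measure and $C,c$ for positive constants. Within each argument, all tame objects belong to one structure. A *tame family* is one that is tame jointly in its parameters and its argument. We use three standard facts [van den Dries (1998), Chapters 1, 3 and 7].

**(T1)** Whatever is defined from tame objects by a first-order formula is tame. This includes suprema, infima and derivatives. Tame sets are Borel sets.

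**(T2)** For every $m$, a tame function of one variable is monotone and $C^m$ on each of finitely many intervals that cover its domain up to finitely many points. In particular, if it is defined near $+\infty$, then it and its derivative have limits in $[-\infty,\infty]$ there.

**(T3)** In a tame family of subsets of $\mathbb R$, the number of components is bounded. If the sets are bounded, their length is therefore a tame function of the parameters.

We never assume that integrals or higher-dimensional volumes are tame.

**Lemma 1.** *Let $F(v,\cdot)$ be a tame family of functions from an interval to $I$, and let $m\ge1$. There are an integer $N$ and a tame family of sets $Z_v$, each with at most $N$ points, such that $F(v,\cdot)$ is $C^m$ outside $Z_v$ and*
$$|\partial_x^mF(v,x)|\le C_m\operatorname{dist}(x,Z_v)^{-m}.$$
*The total variation of $F(v,\cdot)$ is bounded in $v$.*

**Proof.** Call $x$ regular if, near $x$, the function $F(v,\cdot)$ is $C^{m+1}$ and its derivative of order $m+1$ has constant sign ($+$, $-$ or $0$). Let $Z_v$ consist of $0$, the finite end points of the interval and the points that are not regular. By (T1)–(T3), these sets form a tame family of bounded cardinality.

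Between points of $Z_v$ the $m$th derivative is monotone. On one side of $x$, its modulus is therefore at least $|\partial_x^mF(v,x)|$ throughout an interval of length $\operatorname{dist}(x,Z_v)$. The $m$th difference of $F(v,\cdot)$ on that side, with step $\operatorname{dist}(x,Z_v)/(2m)$, is at most $2^m$ in modulus. This gives the bound with $C_m=(4m)^m$.

The same construction with $m=0$ bounds the number of monotone pieces, and hence the variation. ∎

The next lemma provides a tame substitute for volume.

**Lemma 2.** *Let $E_t\subset I^k$, $t\ge2$, be a tame family, and let $M\ge1$. There is a tame $\Psi:I^k\times[2,\infty)\to I$ such that*
$$S(t):=\sup_w\Psi(w,t)\le|E_t|,\qquad 0\le|E_t|-(M\log t)^k\int\Psi(w,t)\,dw\le kt^{-M}.$$

**Proof.** We use a variant of Steiner symmetrization. For $i=1,\dots,k$ in turn, replace each section parallel to the $i$th axis by $[0,\ell)$, where $\ell$ is its length. This preserves volume and, by (T3), tameness. Step $i$ makes the set downward closed in direction $i$. It preserves that property in the other directions, because nested sections have ordered lengths.

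The final set $E_t^*$ thus contains the box $\prod_i[0,x_i]$ whenever it contains $x$. Put
$$\Psi(w,t)=x_1\cdots x_k\,1\{x\in E_t^*\},\qquad x_i=t^{-Mw_i}.$$
Then $\Psi\le|E_t^*|=|E_t|$. By substitution, $(M\log t)^k\int\Psi\,dw$ is the volume of $E_t^*\cap[t^{-M},1]^k$. ∎

**Lemma 3.** *Let $F:I^k\times[2,\infty)\to I$ be tame, $k\ge0$, $m\ge1$, $0<\theta<1$ and $0<\kappa<1-\theta$. For every large $t$, and all $v$ outside a set of measure at most $t^{-\kappa}$, the function $F(v,\cdot)$ is $C^m$ on $[t-t^\theta,t+t^\theta]$, with $m$th derivative bounded by $C_mt^{-m\theta}$.*

**Proof.** By Lemma 1, it suffices to bound the measure of $E_t=\{v:\operatorname{dist}(t,Z_v)<2t^\theta\}$. For $k=0$ this set is eventually empty, so let $k\ge1$.

Fubini's theorem gives $\int_T^{2T}|E_t|\,dt\le4N(2T)^\theta$. Hence $|E_t|\le8Nt^{\theta-1}$ for arbitrarily large $t$. Apply Lemma 2 with $M=1$. The set $\{t:S(t)\le8Nt^{\theta-1}\}$ is tame and unbounded, so it contains a half-line. For *all* large $t$ we obtain
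$$|E_t|\le8Nt^{\theta-1}(\log t)^k+k/t\le t^{-\kappa}.\qquad∎$$

It will be essential that $\kappa$ depends neither on $F$ nor on $m$.

**Lemma 4.** *Let $E_t\subset I^k$ be a tame family with $|E_t|\ge t^{-M}$ for some $M\ge1$ and all large $t$. Then $|E_{t+h}|/|E_t|\to1$ for every fixed $h$.*

**Proof.** Apply Lemma 2 with $M+1$, and write $R(t)=\int\Psi(w,t)\,dw/S(t)$. Then
$$|E_t|\sim((M+1)\log t)^k\,S(t)R(t).$$
It follows that $R(t)\ge c(\log t)^{-k}$ and $t^{-M-1}\le S(t)\le1$ for large $t$. The derivative of $\log S$ has a limit, which must be $0$, so $S(t+h)/S(t)\to1$. Lemma 3, applied to $\Psi/S$ with $m=1$, $\theta=1/2$ and $\kappa=1/3$, gives
$$R(t+h)-R(t)=O(t^{-1/3})=o(R(t)).\qquad∎$$

We now construct the probes for a function of one variable. Fix $M\ge1$ and $\gamma\in(0,1)$. For $t\ge2$ put
$$\sigma=t^{-M-1},\qquad\delta=t^{-\gamma/4},\qquad m=\lceil8(M+1)/\gamma\rceil,$$
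so that $\delta^m\le\sigma^2$.

Extend a Borel function $\varphi:I\to I$ by zero. A moving average might destroy tameness, so we smooth with a moving Sugeno (1974) integral:
$$\psi(x)=\sup\bigl\{\lambda\in I:\ |\{z\in[x,x+\sigma]:\varphi(z)\ge\lambda\}|\ge\lambda\sigma\bigr\},\qquad x\in\mathbb R .$$
This value lies between the infimum and the supremum of $\varphi$ on $[x,x+\sigma]$. Marking with a prime the objects derived from a second function $\varphi'$, we have
$$|\psi(x)-\psi(z)|\le|x-z|/\sigma,\qquad \|\psi-\psi'\|_\infty\le\Delta:=(\|\varphi-\varphi'\|_1/\sigma)^{1/2}. \tag{7}$$
The first bound holds because moving the window changes the measure in the definition by at most $|x-z|$. The second holds because $|\varphi-\varphi'|>\Delta$ on a set of measure at most $\Delta\sigma$.

Fix distinct nodes $a_1,\dots,a_m$ in $[-1,1]$, and let $\Lambda$ be one plus their Lebesgue constant. Let $e(z,\ell)$ be the maximal error on $[z-\ell,z+\ell]$ of the polynomial of degree less than $m$ that interpolates $\psi$ at the points $z+\ell a_i$. It is at most $\Lambda$ times the error of the best approximation of that degree. Hence $e\le\Lambda$, and
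$$e(z_1,\ell_1)\le\Lambda e(z_2,\ell_2)\quad\text{if }[z_1-\ell_1,z_1+\ell_1]\subset[z_2-\ell_2,z_2+\ell_2]. \tag{8}$$

For a *seed* $\omega=(w,\xi)\in I^2$, let $E_0=I$ and
$$E_j=\{z\in I:\ e(z,3\delta^{j-1})>(1+\xi)\sigma\},\qquad j=1,\dots,m.$$
This is the set where $\psi$ is still rough at scale $\delta^{j-1}$. For $j=0,\dots,m$, place a probe at the quantile
$$z_j=\bigl|\{z\in I:\ |E_j\cap[0,z]|<w\delta^{j-3}\}\bigr|.$$
The code $\operatorname{Enc}_t(\varphi,\omega)\in I^q$, where $q=(m+1)(m+2)$, lists for each $j$ the numbers
$$z_j,\qquad \psi(z_j+\delta^ja_1),\ \dots,\ \psi(z_j+\delta^ja_m),\qquad e_j=e(z_j,\delta^j)/\Lambda .$$

Any $\zeta\in I^q$ can be read as such a list. Let $\pi_j$ be the polynomial of degree less than $m$ that takes the $m$ listed values at $a_1,\dots,a_m$. Define $\operatorname{Dec}_t(\zeta,x)$ as the projection onto $I$ of
$$\min_{0\le j\le m}\ \min_{|a|\le1}\ \bigl\{\pi_j(a)+\Lambda e_j+|x-z_j-\delta^ja|/\sigma\bigr\}.$$

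**Lemma 5.** *The coding has the following properties.*

(i) *There is an $A_1=A_1(M,\gamma)>0$ such that, for all $t\ge2$,*
$$\int\|\operatorname{Enc}_t(\varphi,\omega)-\operatorname{Enc}_t(\varphi',\omega)\|\,d\omega\le t^{A_1}\|\varphi-\varphi'\|_1^{1/2},$$
$$|\operatorname{Dec}_t(\zeta,x)-\operatorname{Dec}_t(\zeta',x)|\le t^{A_1}\|\zeta-\zeta'\| .$$

(ii) *If $(\varphi_v)$ is a tame family, then $\operatorname{Enc}_t(\varphi_v,\omega)$ is tame in $(v,\omega,t)$.*

(iii) *Let $(\varphi_v)$ be a tame family, and let $\omega_1,\dots,\omega_R$ be independent uniform seeds, with $R=\lceil t^\gamma\rceil$. For all large $t$, uniformly in $v$,*
$$\mathbb E\int_I\Bigl|\min_{l\le R}\operatorname{Dec}_t(\operatorname{Enc}_t(\varphi_v,\omega_l),x)-\varphi_v(x)\Bigr|\,dx\le t^{-M}.$$

**Proof.** (i) We have $|e-e'|\le\Lambda\Delta$. Integrating over the threshold gives $\int|E_j\triangle E_j'|\,d\xi\le\Lambda\Delta/\sigma$. By the definition of $z_j$ and Fubini's theorem,
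$$\int|z_j-z_j'|\,dw\le\delta^{3-j}|E_j\triangle E_j'|.$$
By (7), the other entries of the two codes differ by at most $\Delta+|z_j-z_j'|/\sigma$. The decoder is Lipschitz in $\zeta$ with constant $2\Lambda+1/\sigma$. All factors that occur are bounded by a fixed power of $t$.

(ii) The code involves only arithmetic, powers of $t$, suprema and lengths of subsets of the line. Use (T1) and (T3).

(iii) The functions $\psi$ form a tame family with parameters $(v,t)$. Take $Z$ and $N$ from Lemma 1. If $\operatorname{dist}(z,Z)\ge\delta^{j-2}$ and $t$ is large, Taylor's formula gives
$$e(z,3\delta^{j-1})\le\Lambda C_m(6\delta)^m\le\sigma,$$
so $z\notin E_j$. Hence $|E_j|\le2N\delta^{j-2}\le\delta^{j-3}$. The bound $|E_j|\le\delta^{j-3}$ is trivial for $j=0$. Given $\xi$ and the event $w\le|E_j|\delta^{3-j}$, the point $z_j$ is uniform on $E_j$. Thus
$$\mathbb P(z_j\in B\mid\xi)\ge\delta^{3-j}|B|\qquad\text{for }B\subset E_j . \tag{9}$$

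Fix $x\in I$, and let $j\ge0$ be the smallest index with $e(x,2\delta^j)\le2\Lambda\sigma$. We have $j\le m$, since (7) gives $e(x,2\delta^m)\le2\Lambda\delta^m/\sigma\le2\Lambda\sigma$. The set $B=I\cap[x-\delta^j,x+\delta^j]$ has length at least $\delta^j$. It is contained in $E_j$ for every $\xi$. Indeed, if $j\ge1$ and $z\in B$, then by (8)
$$e(z,3\delta^{j-1})\ge e(x,2\delta^{j-1})/\Lambda>2\sigma .$$
By (9), each seed therefore has $z_j\in B$ with probability at least $\delta^3$.

By (7), decoding a true code always gives a value of at least $\psi(x)$. If $z_j\in B$, the choice $a=(x-z_j)/\delta^j$ and (8) show that the value is at most
$$\psi(x)+2e(z_j,\delta^j)\le\psi(x)+4\Lambda^2\sigma .$$
The minimum over the $R$ seeds thus differs from $\psi(x)$ in mean by at most $4\Lambda^2\sigma+\exp(-t^{\gamma/4})$. Finally, $\int_I|\psi-\varphi_v|$ is at most $\sigma$ times the variation of $\varphi_v$, which is bounded by Lemma 1. The total error is $O(t^{-M-1})$. ∎

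The case $k=0$, $\kappa=(1-\theta)/2$ of the following proposition is (4). The parameter $v$ is needed for the induction.

**Proposition 1.** *Let $d\ge0$, $0<\theta<1$, $0<\kappa<1-\theta$ and $M\ge1$, and write $t_i=T-iT^\theta$. There are $r$, $A$ and maps $\Pi_T$, defined when $t_r\ge2$ and depending only on $(d,\theta,\kappa,M)$, with the following property.*

*For every $k\ge0$ and every tame $F:I^k\times I^d\times[2,\infty)\to I$ there is a $T_0$ such that, if $T\ge T_0$ and the Borel functions $\varphi_i:I^k\times I^d\to I$ satisfy*
$$\iint|\varphi_i(v,x)-F(v,x,t_i)|\,dx\,dv\le T^{-A},\qquad i=1,\dots,r,$$
*then, for all $v$ outside a set of measure at most $T^{-\kappa}$,*
$$\bigl\|\Pi_T\bigl(\varphi_1(v,\cdot),\dots,\varphi_r(v,\cdot)\bigr)-F(v,\cdot,T)\bigr\|_1\le T^{-M}.$$

**Proof.** We use induction on $d$. All operations below preserve joint Borel measurability.

For $d=0$ the inputs are numbers. Choose $\theta'>\theta$ and $\kappa'>\kappa$ with $\theta'+\kappa'<1$. Choose $r$ with $r(\theta'-\theta)\ge M+1$, and put $A=M+2$. Let $\Pi_T$ be the projection onto $I$ of
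$$\sum_{i=1}^r(-1)^{i-1}\binom ri\varphi_i .$$
For exact inputs, the error of this sum is an $r$th difference with step $T^\theta$. By Lemma 3 it is at most $C_rT^{r(\theta-\theta')}$, outside a set of measure $T^{-\kappa'}$. By Markov's inequality, all input errors are at most $T^{-M-1}$ outside a set of measure $r/T$. This proves the case $d=0$.

Now let $d\ge1$, and write $x=(\bar x,x_d)$ with $\bar x\in I^{d-1}$. Choose $\kappa'\in(\kappa,1-\theta)$ and $\gamma\in(0,\kappa'-\kappa)$. Use the coding of Lemma 5 with parameters $(M+2,\gamma)$. Let $r$, $A'$ and $\Pi_T'$ be given by the induction hypothesis for $(d-1,\theta,\kappa',M')$, where $M'=M+A_1+2$. Put $A=2(A_1+A')$.

We define $\Pi_T$ as follows. Given inputs $\varphi_1,\dots,\varphi_r$ on $I^d$ and a seed $\omega$, apply $\Pi_T'$ to each of the $q$ coordinates of the functions
$$\bar x\mapsto\operatorname{Enc}_{t_i}(\varphi_i(\bar x,\cdot),\omega),\qquad i=1,\dots,r.$$
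This gives a forecast code $\zeta(\bar x,\omega)\in I^q$. With $R=\lceil T^\gamma\rceil$ independent uniform seeds, put
$$W(x)=\min_{l\le R}\operatorname{Dec}_T(\zeta(\bar x,\omega_l),x_d).$$
Let $\Pi_T(\varphi_1,\dots,\varphi_r)(x)$ be the smallest median of the random variable $W(x)$. This map is deterministic.

Let $F$ and the $\varphi_i$ be as in the statement. By Lemma 5(ii), each coordinate of $\operatorname{Enc}_t(F(v,\bar x,\cdot,t),\omega)$ is a tame function of $((v,\omega),\bar x,t)$. By Lemma 5(i) and Jensen's inequality, the encoded inputs approximate it at the times $t_i$ with integrated error at most $T^{A_1-A/2}=T^{-A'}$.

Apply the induction hypothesis with parameter $(v,\omega)\in I^{k+2}$. Outside a set $\mathcal E$ of such parameters, with $|\mathcal E|\le qT^{-\kappa'}$, we get
$$\int\bigl\|\zeta(\bar x,\omega)-\operatorname{Enc}_T(F(v,\bar x,\cdot,T),\omega)\bigr\|\,d\bar x\le qT^{-M'}.$$

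Let $v$ be uniform and independent of the seeds. With probability at least $1-RqT^{-\kappa'}$, no pair $(v,\omega_l)$ lies in $\mathcal E$. In that case, replacing the forecast codes by the true codes changes $W$ in $L^1(I^d)$ by at most $RqT^{A_1-M'}\le qT^{-M-1}$. With the true codes, Lemma 5(iii) and Markov's inequality give an $L^1$ error of at most $T^{-M-1}$, with probability at least $1-1/T$.

Since $\gamma<\kappa'-\kappa$, the event
$$\Omega=\{\|W-F(v,\cdot,T)\|_1\le T^{-M}/4\}$$
has probability at least $1-T^{-\kappa}/4$ for large $T$. Hence $\mathbb P(\Omega\mid v)\ge3/4$ for all $v$ outside a set of measure at most $T^{-\kappa}$.

Fix such a $v$, and let $\mu(x)$ be the median above. For each $x$, the event $|W(x)-F(v,x,T)|\ge|\mu(x)-F(v,x,T)|$ has probability at least $1/2$. Its intersection with $\Omega$ has probability at least $1/4$, so
$$|\mu(x)-F(v,x,T)|\le4\,\mathbb E\bigl[\,|W(x)-F(v,x,T)|\,1_\Omega\bigm|v\bigr].$$
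Integration over $x$ completes the induction. ∎

We turn to the statistical part. Conditions (a)–(c) are assumed from here until the end of the proof of Theorem 1. By (b),
$$\mathbb P(\|Y\|\ge t)\le Ce^{-\eta t}. \tag{10}$$

**Lemma 6.** *As $\|y\|\to\infty$, we have $\liminf g(y)/\|y\|>0$, $g(y)-g_0(y)=O(g(y)^{-M})$ for every $M$, and*
$$\sup\{|g(y')-g(y)|:\|y'-y\|\le g(y)^{-K-1}\}\to0. \tag{11}$$
*Moreover, as $t\to\infty$,*
$$\sup_y|g(y)\vee t-g_0(y)\vee t|=O(t^{-M})\quad\text{for every }M, \tag{12}$$
$$\sup\{|g(y)\wedge t-g(y')\wedge t|:\|y-y'\|\le t^{-K-1}\}\to0 . \tag{13}$$

**Proof.** Put $x=\sinh y$. Since $0\le J(y)\le d\|y\|$, the quantity $L(x)$ is of the exact order $1+\|y\|+|g(y)|$.

Let $\rho=L(x)^{-K}/e$. If $\|y'-y\|\le\rho$, then $x'=\sinh y'$ is admissible in (c). As $J$ is Lipschitz, $g(y')-g(y)\to0$ uniformly over these $y'$. Integrating the density over them and using (10) gives $\rho^de^{-g(y)}\le Ce^{-\eta\|y\|}$. That is,
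$$\eta\|y\|-g(y)\le C\log(2+\|y\|+|g(y)|).$$
If $g(y)\le\eta\|y\|/2$, the left side is at least $c(\|y\|+|g(y)|)$, which is impossible for large $\|y\|$. So $g(y)>\eta\|y\|/2$ eventually, and $L(x)$ is of the exact order $g(y)$. The first three claims follow.

The difference $g-g_0$ is bounded. Points with $g(y)\le t/2$ therefore contribute nothing to (12) for large $t$. At all other points the difference is $O(t^{-M})$.

In (13) we may assume $g(y)<t$. Use (11) outside a large fixed cube, and uniform continuity inside it. ∎

Call a sequence *negligible* if it is $O((\log n)^{-M})$ for every $M$.

**Lemma 7.** *Almost surely, $\sup_y|g_n(y)\wedge s_n-g(y)\wedge s_n|\to0$, and*
$$\sup_{(\log n)/2\le t\le s_n}\ \int_{\Gamma_n}\bigl|[g_n]_t-[g_0]_t\bigr|\,dy$$
*is negligible.*

**Proof.** For large $n$, both $g_n$ and $g$ exceed $s_n$ outside $\Gamma_n$. Put
$$\mu(y)=\mathbb EN(y),\qquad \bar g=-\log\bigl(\mu/(nb_n^d)\bigr),\qquad \mu_0=nb_n^de^{-s_n}.$$
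Then $1/\mu_0$ is negligible. Eventually at most $n$ cells meet $\Gamma_n$. By Bernstein's inequality and the Borel–Cantelli lemma, almost surely for large $n$,
$$|N-\mu|\le C\bigl(\sqrt{\mu\log n}+\log n\bigr)$$
in all of them. It follows that $(N\vee\mu_0)/(\mu\vee\mu_0)-1$ is negligible, uniformly on $\Gamma_n$. So is $g_n\wedge s_n-\bar g\wedge s_n$. We may therefore replace $g_n$ by $\bar g$.

On each cell, $\bar g$ lies between the infimum and the supremum of $g$. The first claim now follows from (13).

For the second claim, (12) allows us to replace $[g_0]_t$ by $[g]_t$. Cells on which $g$ takes no value in $[t/2,t]$ then contribute nothing. Let $G$ and $G_0$ be the projections of $g$ and $g_0$ onto $[(\log n)/8,2\log n]$. On the remaining cells, (13) shows that $g=G$ and that $g$ varies by $o(1)$. On these cells,
$$|\bar g(y)-g(y)|\le Cb_n^{-d}\int_{\|z\|\le b_n}|G(y+z)-G(y)|\,dz .$$

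By (12), $G-G_0$ is uniformly negligible. By Lemma 1, $G_0$ has variation $O(\log n)$ on every line parallel to an axis. For $\|z\|\le b_n$, this gives
$$\int_{\Gamma_n}|G_0(y+z)-G_0(y)|\,dy\le Cb_n(\log n)^{2d-1},$$
which is negligible. ∎

**Proposition 2.** *Almost surely, for all $\varepsilon>0$ and $a<1$,*
$$\int\bigl(|\widehat f_n-f|-\varepsilon f\bigr)_+\,dx=o\bigl(n^{-1}\exp(-(\log n)^a)\bigr).$$

**Proof.** We work on the event of Lemma 7. We first show that, for each fixed $j\ge2$ and all large $n$,
$$g(y)\in\mathcal I_j(y)\qquad\text{for all }y. \tag{14}$$

Write $T=T_j$. The function $F(x,t)=2[g_0(t^2(2x-\mathbf 1))]_t/t-1$ is tame, and eventually all the $t_i$ lie in $[(\log n)/2,s_n]$. Lemma 7 gives the premise of (4). By Lemma 6, $g_0>T$ outside $[-T^2,T^2]^d$. Hence
$$\int|g_j^*-[g_0]_T|\,dy\le2^dT^{2d+1-M}=2^dT^{-jd-1}.$$
Averaging over cubes of side $T^{-j}$ and using (12), we get
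$$\sup_y|\widetilde g_j(y)-[g(y)]_T|\le D_j(g_0,T)+o(1).$$

The function $D_j(g_0,\cdot)$ is tame, so it has a limit $D_j\in[0,\infty]$. By Lemma 7 and (12), $D_j(g_n,s_n)$ has the same limit. If $D_j<\infty$, then (14) follows because of the margin $1/j$. If $D_j=\infty$, then $\mathcal I_j(y)$ is eventually $[-\infty,\infty]$. This proves (14).

By (12) and (13), $D_j=0$ for $j\ge K+1$. Fix such a $j\ge2$ with $1-1/j>a$ and $e^{3/j}-1\le\varepsilon$. We claim that, for large $n$,
$$|\widehat g\wedge T-g\wedge T|\le3/j\qquad\text{on }\Gamma_n .$$
Where $g_n\le s_n-1$, this follows from Lemma 7. Elsewhere on $\Gamma_n$ we have $g>s_n-2>T/2+2$. By (14) for the indices $2,\dots,j$, both $g(y)$ and $\widehat g(y)$ lie in $\mathcal I_j(y)$. Hence $|[\widehat g]_T-[g]_T|\le3/j$. The truncation at $T/2$ is then inactive for both functions, and the claim follows.

The claim implies that, on $\Gamma_n$,
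$$|e^{-\widehat g}-e^{-g}|\le\varepsilon e^{-g}+(1+\varepsilon)e^{-T}.$$
Change variables and use (10) outside $\Gamma_n$. The integral in the proposition is at most
$$(1+\varepsilon)2^d(\log n)^{2d}\,n^{-1}\exp\bigl(-\tfrac12(\log n)^{1-1/j}\bigr)+Ce^{-\eta(\log n)^2},$$
which is of the stated order. ∎

For the risk regions we also need to know that little mass lies near a contour.

**Proposition 3.** *The function $H(\beta)=P(f\le\beta)$ is regularly varying at $0$ with an index $\lambda\in(0,1]$.*

**Proof.** Let $H_0(\beta)=\int_{\{f_0\le\beta\}}f_0$. The functions $f$ and $f_0$ are continuous and positive, and $f/f_0\to1$ at infinity. For each $\varepsilon>0$ and small $\beta$, therefore,
$$(1-\varepsilon)H_0((1-\varepsilon)\beta)\le H(\beta)\le(1+\varepsilon)H_0((1+\varepsilon)\beta).$$
It suffices to treat $H_0$.

Put $u=g_0+J$ and $\ell(t)=\min\{g_0(y):u(y)\ge t\}$. By Lemma 6, $g_0\le u\le Cg_0$ outside a compact set. Hence $t/C\le\ell(t)\le t$ for large $t$. Since $\ell$ is tame, $\ell'(t)$ tends to some $\lambda\in(0,1]$. Write
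$$H_0(e^{-t})=e^{-\ell(t)}\int\Phi_t(y)\,dy,\qquad\Phi_t=e^{\ell(t)-g_0}\,1\{u\ge t\}\le1 .$$

Take a point at which $\ell(t+1)$ is attained, and note that $\ell(t+1)\le\ell(t)+2$ for large $t$. By Lemma 6, both $g_0$ and $u$ vary by less than $1$ on a cube of side $t^{-K-2}$ around this point, and the cube lies in $[-t^2,t^2]^d$. So $\Phi_t\ge e^{-3}$ on the cube. By (10), the integral of $\Phi_t$ outside $[-t^2,t^2]^d$ is $O(e^{t-\eta t^2})$.

The tame family
$$E_t=\{(x,s)\in I^d\times I:\ s<\Phi_t(t^2(2x-\mathbf 1))\}$$
therefore satisfies the hypothesis of Lemma 4, and $H_0(e^{-t})\sim e^{-\ell(t)}(2t^2)^d|E_t|$. We conclude that $H_0(e^{-t-h})/H_0(e^{-t})\to e^{-\lambda h}$ for every $h$. ∎

**Proof of Theorem 1.** By Proposition 2 and (d), for every $\varepsilon>0$,
$$|\widehat P_n(B)-P(B)|\le\varepsilon P(B)+o(p)$$
uniformly in $B$. This is (5).

Let $\varepsilon<1/6$ and $B_n=\{|\widehat f_n-f|>2\varepsilon f\}$. Proposition 2 gives $P(B_n)=o(p)$, and then also $\widehat P_n(B_n)=o(p)$. For each $s>0$ it follows that
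$$(1-2\varepsilon)H\Bigl(\frac{s\beta_n}{1+2\varepsilon}\Bigr)-o(p)\le\widehat P_n(\widehat f_n\le s\beta_n)\le(1+2\varepsilon)H\Bigl(\frac{s\beta_n}{1-2\varepsilon}\Bigr)+o(p).$$

We have $\beta_n\to0$, and Proposition 3 together with (1) gives $H(\beta_n)/p\to1$. Since $\varepsilon$ is arbitrary, $\widehat P_n(\widehat f_n\le s\beta_n)/p\to s^\lambda$. As $\lambda>0$, this yields $\widehat\beta_n/\beta_n\to1$. For large $n$, therefore,
$$\widehat Q_n\triangle Q_n\subset B_n\cup\{(1-3\varepsilon)\beta_n<f\le(1+3\varepsilon)\beta_n\}.$$
Thus
$$\limsup_{n\to\infty} P(\widehat Q_n\triangle Q_n)/p\le(1+3\varepsilon)^\lambda-(1-3\varepsilon)^\lambda.$$
Let $\varepsilon\downarrow0$. The last assertion follows because $P(Q_n)=H(\beta_n)\sim p$. ∎

**Proof of Theorem 2.** We use a theorem of Le Gal (2010): for all $h$ in a residual subset of the Baire space $C^\infty(\mathbb R)$, the restriction of $h$ to $[0,1]$ is definable in an o-minimal structure. Our perturbations will be supported in $[0,1]$, so the argument is the same for the weak and the strong Whitney topology.

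Let $U$ be the open set of those $h$ with $\max_I|h|+\max_I|h'|<1/2$. Write $\rho=\log(e^e+\|x\|_2)$. For $h\in U$, define the probability density
$$f_h(x)=c_h\exp\bigl(-(d+1)\rho-\rho\,h(1/\log\rho)\bigr).$$
The derivative of $\rho\,h(1/\log\rho)$ with respect to $\rho$ lies in $(-1/2,1/2)$. Hence $f_h$ satisfies (b) and (c), and its risk region has the form $Q_n(h)=\{\rho\ge\rho_n\}$ and probability exactly $p_n$. For $h$ in Le Gal's set, $f_h$ is tame.

The density of $\rho(X)$ is asymptotically proportional to $\exp(-\rho-\rho h(1/\log\rho))$. So $\rho_n$ is of the exact order $\log(1/p_n)$, and
$$P_h(\rho\ge\rho_n-s)\le Ce^{3s/2}p_n\qquad\text{for }0\le s\le\rho_n/2. \tag{15}$$

For the given estimators $\widetilde Q_n$, put
$$R_n(h)=\mathbb E_h\min\bigl\{1,\ P_h(\widetilde Q_n\triangle Q_n(h))/p_n\bigr\}.$$
The map $h\mapsto f_h$ is continuous in $L^1$. The regions are nested, so
$$P_{h_1}(Q_n(h_1)\triangle Q_n(h_2))\le\|f_{h_1}-f_{h_2}\|_1.$$
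Therefore $R_n$ is continuous on $U$, and the sets
$$O_N=\{h\in U:R_n(h)>1/6\text{ for some }n\ge N\}$$
are open. It suffices to show that they are dense in $U$, since their intersection then meets Le Gal's set.

Let $h\in U\setminus O_N$, and put $\ell_n=-\log(np_n)$. As (d) fails, we may pass to a subsequence along which $\ell_n\ge(\log n)^{1-o(1)}$. For $\Delta_n=\min(\ell_n,\rho_n)/2$ we then have $\rho_n/\Delta_n=\rho_n^{o(1)}$.

Take a smooth $\chi:\mathbb R\to I$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Let $h_n(z)=h(z)$ for $z\le0$, and
$$h_n(z)=h(z)-(\log3)\,e^{-1/z}\,\chi\bigl((e^{1/z}-\rho_n)/\Delta_n\bigr)\qquad\text{for }z>0 .$$
With $\rho=e^{1/z}$ we have $d/dz=-\rho(\log\rho)^2\,d/d\rho$. The $m$th derivative of $h_n-h$ vanishes for $\rho<\rho_n/2$. For $\rho\ge\rho_n/2$ it is
$$O\bigl(\rho^{-1}(\log\rho)^{2m}(\rho_n/\Delta_n)^m\bigr),$$
which tends to $0$ uniformly. Hence $h_n\to h$.

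The density $f_{h_n}$ is proportional to $3^{\chi((\rho-\rho_n)/\Delta_n)}f_h$. By (15),
$$P_h(\rho\ge\rho_n-\Delta_n)\le Ce^{-\ell_n/4}/n=o(1/n).$$
So the laws of the sample under $h$ and $h_n$ are at total variation distance $o(1)$, while $f_{h_n}=(3+o(1))f_h$ on $Q_n(h)$.

Since $R_n(h)\le1/6$ for $n\ge N$, the event $P_h(\widetilde Q_n\cap Q_n(h))\ge3p_n/4$ has probability at least $1/3$ under $h$. On this event $P_{h_n}(\widetilde Q_n)\ge2p_n$ for large $n$, so the truncated loss under $h_n$ equals $1$. Thus $R_n(h_n)\ge1/3-o(1)$, and $h_n\in O_N$ eventually. ∎

**Proof of Theorem 3.** Let $f_\vartheta$ be the density and put $z=x_2-\vartheta x_1$. The risk region is
$$Q_n(\vartheta)=\{1+x_1^2\ge\tau_n^2e^{-z^2/2}\},$$
where $\tau_n$ does not depend on $\vartheta$. The function $s\,\mathbb P(1+V^2\ge s^2)$ is bounded on $(0,\infty)$ and tends to $2/\pi$. By dominated convergence,
$$\tau_n/n\to\tau:=(2/\pi)\,\mathbb Ee^{Z^2/4}<\infty .$$

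Choose $u$ with $\tau e^{-u^2/4}<u<\tau$, and let $\vartheta'=\vartheta+1/n$. Consider the points for which $(x_1/n,z)$ lies in a small fixed square around $(u,0)$. For large $n$ they belong to $Q_n(\vartheta')\setminus Q_n(\vartheta)$, and $\min(f_\vartheta,f_{\vartheta'})$ gives them mass at least $c/n$. Every Borel set $B$ therefore satisfies
$$P_\vartheta(B\triangle Q_n(\vartheta))+P_{\vartheta'}(B\triangle Q_n(\vartheta'))\ge c/n .$$

The Hellinger affinity of $f_\vartheta$ and $f_{\vartheta'}$ is $\mathbb E\exp(-V^2/(8n^2))\ge1-C/n$. By Le Cam's inequality, the minimum of the two sample densities has integral bounded away from zero. Define $R_n(\vartheta)$ as in the previous proof. For large $n$ we obtain
$$R_n(\vartheta)+R_n(\vartheta+1/n)\ge c'>0,$$
with $c'$ independent of $\vartheta$ and $n$. Integration gives $\liminf_n\int_0^1R_n(\vartheta)\,d\vartheta>0$. By dominated convergence, $R_n(\vartheta)$ cannot tend to $0$ for every $\vartheta\in[0,1]$. ∎
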